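\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ot}{\otimes}
\newcommand{\e}{\varepsilon}
\newcommand{\AuQ}{A_u(Q)}
\newcommand{\Hc}{\mathcal{H}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem*{thmnn}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{lemA}{Lemma A.1}
\numberwithin{equation}{section}

\begin{document}

\title[Quasidiagonality and unitary quantum groups]{Quasidiagonality of the C$^*$-algebras associated to universal unitary quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every positive invertible matrix $Q$ we determine the largest quasidiagonal quotient, and the largest MF quotient, of the full C$^*$-algebra of the universal unitary quantum group $U_Q^+$. The answer is given by an explicit merging rule for the eigenvalues of $Q$. In particular, the full C$^*$-algebra of a compact quantum group which is not of Kac type can be quasidiagonal.
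\end{abstract}

\maketitle

\section{Introduction}

The universal unitary quantum groups $U_Q^+$ of Van Daele and Wang (\cite{VW}) contain all compact matrix quantum groups, and a recurring question is how much of their algebras can be seen by matrices. For exact representations there is a basic restriction, due to So\l tan (\cite{Sol}). All finite-dimensional representations and all tracial states factor through the Kac quotient, so a compact quantum group with a residually finite-dimensional C$^*$-algebra is of Kac type. Chirvasitu proved that for $Q=I$ finite-dimensional representations do separate the Hopf $^*$-algebra (\cite{Chi1,Chi2}), and Das, Franz and Skalski described the Kac and the residually finite-dimensional quotients for the universal orthogonal family (\cite{DFS}).

The same restriction governs the computation of the second cohomology of $U_Q^+$ by Das, Franz, Kula and Skalski (\cite{DFKS}; see \cite{BFGKT} for the full cohomology). They showed that cup products of finite-dimensional cocycles reach only the classes coming from the Kac quotient. To obtain other classes they used the Toeplitz representation of $SU_q(2)$. The image of that representation contains a proper isometry, so it cannot even be approximated by matrices in the operator norm. This suggests that approximate finite-dimensional representations, like the exact ones, see nothing beyond the Kac quotient.

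In this article we show that they can see much more, and we determine exactly what they see. Let $Q=\diag(Q_1,\ldots,Q_d)$ and let $\AuQ$ be the full C$^*$-algebra of $U_Q^+$. To a non-empty set $B\subset\{1,\ldots,d\}$ attach the submatrix $Q_B$ and the interval
\[ I_B=\Big[\frac{1}{\Tr (Q_B^{-1})},\ \Tr (Q_B)\Big]. \]
Begin with the partition of $\{1,\ldots,d\}$ into singletons. As long as two blocks have intersecting intervals, replace them by their union. The final partition does not depend on the order of the mergers, and we call its blocks the \emph{clusters} of $Q$.

\begin{thmnn}
Let $Q\in M_d(\C)$ be a strictly positive diagonal matrix with clusters $B_1,\ldots,B_s$. Then the unital full free product
\[ A_u(Q_{B_1})*\cdots*A_u(Q_{B_s}) \]
is both the largest quasidiagonal quotient and the largest MF quotient of $\AuQ$. In particular $\AuQ$ is quasidiagonal if and only if it is MF, if and only if $Q$ has only one cluster.
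\end{thmnn}

Thus if $Q$ has two eigenvalues $p<p'$, with multiplicities $k$ and $k'$, then $\AuQ$ is quasidiagonal precisely when $p'/p\le kk'$. The matrix $\diag(1,1,2)$ gives a quantum group which is not of Kac type and has a quasidiagonal C$^*$-algebra. We know of no earlier example of this kind. One merger can also trigger many others. The matrix $\diag(1,1,2,4,\ldots,2^m)$ has a single cluster, while for $\diag(1,2,4,\ldots,2^m)$ approximate representations see only a free group.

Separation of the clusters follows from a rigidity estimate for almost representations, uniform in their dimension. To merge two blocks we deform block-diagonal representations in norm, and use Voiculescu's homotopy invariance of quasidiagonality (\cite{Voi}). The deformations are written down explicitly for blocks of size at most two. They are then transported to arbitrary blocks by biunitary connections in the sense of Ocneanu (\cite{Ocn}), on weighted graphs like those of De Commer and Yamashita (\cite{DY}). We prove that they topologically generate $U_Q^+$, a strategy used in the Kac case in \cite{Chi1,BCV,Chi2}. This gives access to the regular representation. The central states of De Commer, Freslon and Yamashita (\cite{DFY}) then lead from the regular representation to all others.

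Section 2 collects the notation and the known results we need. Section 3 contains the rigidity estimate. In Section 4 we construct the deformations, prove the generation result and deduce the theorem. A discrete form of Voiculescu's argument is recorded in the appendix.

\section{Preliminaries}

All Hilbert spaces are separable and all representations are unital. The matrix $Q$ is strictly positive and, without loss of generality, diagonal.

Call a partition of $\{1,\ldots,d\}$ \emph{separated} if the intervals of its blocks are pairwise disjoint. Since $I_B$ increases with $B$, every partition reached by the merging process refines every separated partition. Hence the process always ends at the finest separated partition, and the clusters are well defined. As $I_{\{i\}}=\{Q_i\}$, any two-element block $B$ arising in the process has $Q_B$ scalar.

\subsection*{Universal unitary quantum groups}

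For a matrix $x=(x_{ij})$ of operators, with rows and columns indexed by subsets of $\{1,\ldots,d\}$, define the plain and the twisted transpose by
\[ (x^t)_{ji}=x_{ij},\qquad (x^\tau)_{ji}=(Q_i/Q_j)^{1/2}x_{ij}. \]
Then $\AuQ$ is the universal unital C$^*$-algebra generated by the entries of a $d\times d$ matrix $u$ such that $u$ and $u^\tau$ are unitary. We identify a representation with the image $x$ of $u$. The comultiplication gives the product of representations
\[ (x\circ y)_{ij}=\sum_k x_{ik}\ot y_{kj}. \]
Given a partition of $\{1,\ldots,d\}$, the quotient of $\AuQ$ in which $u$ is block-diagonal is the unital full free product of the algebras $A_u(Q_B)$. The \emph{regular} representation is the GNS representation of the Haar state.

Put $x^+=x$ and $x^-=(x^\tau)^*$. For a word $\omega\in\{+,-\}^m$ and multi-indices $I=(i_k)$, $J=(j_k)$ put
\[ x^\omega_{IJ}=x^{\omega_1}_{i_1j_1}\cdots x^{\omega_m}_{i_mj_m}. \]
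A vector $T\in(\C^d)^{\ot m}$, regarded as having type $\omega$, is \emph{fixed by $x$} if $\sum_J x^\omega_{IJ}T(J)=T(I)1$ for all $I$. Let $NC(\omega)$ be the set of non-crossing pairings of $\{1,\ldots,m\}$ in which each pair carries opposite signs. For $\pi\in NC(\omega)$ let
\begin{equation}\label{Tpi}
T_\pi(I)=\prod_{\{k<l\}\in\pi}\delta_{i_k,i_l}\,Q_{i_k}^{\omega_k/2}.
\end{equation}
By \cite{Ban} these vectors span the space of vectors fixed by $u$, and they are linearly independent when $d\ge2$.

Suppose that $\{1,\ldots,d\}=B\sqcup B'$. A \emph{coloured pairing} assigns in addition one of the two blocks to each pair, and its vector is \eqref{Tpi} with each index restricted to the assigned block. The vectors fixed by all block-diagonal representations are spanned by those of the coloured pairings. This follows from \cite{Ban} and the representation theory of free products in \cite{Wan}.

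\subsection*{Quasidiagonality}

A separable unital C$^*$-algebra is \emph{quasidiagonal} if it has a sequence of unital completely positive maps into matrix algebras which is asymptotically multiplicative and asymptotically isometric. It is \emph{MF} if it embeds into some $\prod_n M_{k_n}/\bigoplus_n M_{k_n}$. We use the following facts; see \cite[Chapter 7]{BO} for the first two.
\begin{itemize}
\item Quasidiagonal algebras are MF. Quasidiagonality passes to subalgebras, and to algebras with a separating family of quasidiagonal quotients. So there is always a largest quasidiagonal quotient.
\item Quasidiagonality is invariant under homotopy equivalence (\cite{Voi}). In a faithful representation of a quasidiagonal algebra whose image contains no non-zero compact operators, there are almost central finite rank projections dominating any given one.
\item Unital full free products of quasidiagonal algebras are quasidiagonal (\cite{Boc}).
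\end{itemize}
Call a representation of $\AuQ$ \emph{approximable} if it factors through the largest quasidiagonal quotient.

\begin{lemma}\label{path}
Let $(x_t)_{t\in[0,1]}$ be a norm-continuous path of representations. If $x_0$ is approximable, then so is $x_1$.
\end{lemma}
\begin{proof}
Let $D$ be the largest quasidiagonal quotient and let $C$ be generated by the entries of all $x_t$. The algebra $\{(a,f)\in D\oplus C([0,1],C): f(0)=x_0(a)\}$ is homotopy equivalent to $D$, and $x_1$ factors through it.
\end{proof}

\begin{lemma}\label{scalar}
If $Q$ is scalar, then $\AuQ$ is quasidiagonal.
\end{lemma}
\begin{proof}
Given a representation $x$ on $H$, form $y=\left(\begin{smallmatrix}0&-x^*\\ x&0\end{smallmatrix}\right)$ with respect to $H\oplus H$. As $(x^*)^t=(x^t)^*$, both $y$ and $y^t$ are skew-adjoint unitaries. Thus $\cos\theta+\sin\theta\, y$ is a path of representations from a multiple of the counit to $y$. Multiplying all entries of $y$ by a rotation of $H\oplus H$ continues the path to $x\oplus x^*$. By Lemma \ref{path}, $x$ is approximable.
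\end{proof}

\section{Approximate representations and separated partitions}

In this section we show that matrices cannot mix different clusters. We write $\|\cdot\|_2$ for the unnormalised Hilbert--Schmidt norm.

\begin{prop}\label{rigid}
Let $B_1,\ldots,B_s$ be a separated partition. There are $\e_0,C>0$, depending only on $Q$, with the following property. If $n\in\N$, $0<\e\le\e_0$, and unitaries $v,w\in M_d(M_n)$ satisfy
\[ \|v^\tau-w\|\le\e,\qquad \|w^\tau-v\|\le\e, \]
then all off-diagonal blocks of $v$ have norm at most $C\e$.
\end{prop}

\begin{proof}
Assume that $s\ge2$ and order the blocks so that their intervals increase. Then
\[ \kappa:=\max_{k<l}\big(\Tr (Q_{B_k})\Tr (Q_{B_l}^{-1})\big)^{1/2}<1. \]
If $x$ is a $B_k\times B_l$ matrix with $k<l$, then $\|x^\tau\|^2\le\sum_{i,j}(Q_i/Q_j)\|x_{ij}\|^2$, and each ratio $Q_i/Q_j$ is at most $\kappa^2$. Hence
\begin{equation}\label{contr}
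\|x^\tau\|\le\kappa\|x\|,\qquad \|x^\tau\|_2\le\kappa\|x\|_2 .
\end{equation}
For $r,t>0$ put
\[ E(x,r)=\min_{\|y\|\le r}\|x-y\|_2,\qquad K_t(x)=\min_y\big(\|x-y\|_2+t\|y\|\big). \]
Both depend only on the non-zero singular values of $x$, and neither increases when $x$ is multiplied by contractions. Let $\varphi(r)$ and $M_t$ be the maxima of $E(\cdot,r)$ and of $K_t$ over the off-diagonal blocks of $v$ and $w$. Set $\delta=(1-\kappa)/(4d)$.

By \eqref{contr}, each block of $v$ or $w$ below the diagonal satisfies $K_t\le\kappa M_t+t\e$. For $k<l$ the unitarity of $v$ gives, in block notation,
\[ v_{kl}=-v_{kk}v_{lk}^*v_{ll}-\sum_{m\ne k,l}v_{kk}v_{mk}^*v_{ml}+\sum_{m\ne k}v_{km}v_{km}^*v_{kl}, \]
and likewise for $w$. For a contraction $y$ we have $K_t(x^*y)\le E(x,\delta)+\delta K_t(y)$. Therefore $M_t\le\kappa M_t+t\e+2d(\varphi(\delta)+\delta M_t)$, so that
\begin{equation}\label{Mt}
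M_t\le \big(t\e+\varphi(\delta)\big)/\delta,\qquad t>0.
\end{equation}
If $\varphi(\delta)=0$, take $t=1$. As $\|x\|\le K_1(x)$, the conclusion holds with $C=1/\delta$.

It remains to exclude $\varphi(\delta)>0$. By an upper corner we mean a submatrix with rows in $B_1\cup\dots\cup B_k$ and columns in the complement of this set; the lower corner is the one opposite to it. Let $\psi(r)$ be the maximum of $E(\cdot,r)$ over the upper corners of $v$ and $w$. For a finite unitary matrix $\left(\begin{smallmatrix}a&b\\ c&e\end{smallmatrix}\right)$ with $a$ square, $bb^*=1-aa^*$ and $c^*c=1-a^*a$ are unitarily equivalent. So opposite corners have the same non-zero singular values, and in particular $\varphi\le\psi$.

Take $t=\varphi(\delta)/\e$ in \eqref{Mt}. Each off-diagonal block is then the sum of a matrix of Hilbert--Schmidt norm at most $2\varphi(\delta)/\delta$ and a matrix of norm at most $2\e/\delta$. Adding the blocks in a corner gives
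\begin{equation}\label{slow}
\psi(r_0)\le (2d^2/\delta)\,\psi(\delta),\qquad\text{where } r_0=2d^2\e/\delta .
\end{equation}
On the other hand, on upper corners the map $x\mapsto x^\tau$ has Hilbert--Schmidt bound $\kappa$ and operator norm bound $d$. Up to an error of norm $\e$, it sends the upper corners of each of $v,w$ to the lower corners of the other. Thus $\psi(2dr)\le\kappa\psi(r)$ for $r\ge\e$. Fix $m$ with $2d^2\kappa^m<\delta$. For $\e$ small enough we have $(2d)^mr_0\le\delta$, and \eqref{slow} yields $\psi(\delta)\le\kappa^m\psi(r_0)<\psi(\delta)$, a contradiction.
\end{proof}

\begin{cor}\label{MF}
Every $^*$-homomorphism from $\AuQ$ to an MF algebra annihilates $u_{ij}$ whenever $i$ and $j$ lie in different clusters.
\end{cor}
\begin{proof}
We may take $\prod_n M_{k_n}/\bigoplus_n M_{k_n}$ as the target. After lifting the image of the unit to projections and cutting down, we may assume that the homomorphism is unital. Lift the images of $u$ and $u^\tau$ to sequences of unitaries and apply Proposition \ref{rigid}.
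\end{proof}

\section{Quasidiagonality of $\AuQ$}

We now study a single merger. Suppose that $\{1,\ldots,d\}=B\sqcup B'$. Denote by $\Hc(Q)$ the class of representations which can be joined to a block-diagonal one by a norm-continuous path. Our first aim is to show that if $I_B$ meets $I_{B'}$, then every vector fixed by all of $\Hc(Q)$ is fixed by $u$.

\subsection*{Ladders}

Say that a triple of operators $(a,b,c)$ \emph{has angle $\theta$} if $b$ is an isometry, $c$ is a coisometry onto the domain of $b$, and $a-\cos\theta\, bc$ is a partial isometry with initial projection $1-c^*c$ and final projection $1-bb^*$. If $(a',b',c')$ also has angle $\theta$, and $b,b'$ have the same domain, then
\begin{equation}\label{rot}
\begin{pmatrix} a&\mp\sin\theta\; b\,b'^*\\ \pm\sin\theta\; c'^*c& a'^*\end{pmatrix}
\end{equation}
is unitary. Indeed, it acts as a rotation from the ranges of $c^*,b'$ onto the ranges of $b,c'^*$, and maps the complements isometrically onto each other.

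Fix an infinite-dimensional Hilbert space $G$.

\begin{defin}
A \emph{ladder} of size $k$ with weights $(\mu_n)_{n\in\Z}$ consists of Hilbert spaces $E_n$, columns $b_n$ and rows $c_n$ of length $k$ with entries in $B(E_n,E_{n-1})$, and $k\times k$ matrices $a_n(\theta)$, $\theta\in[0,\pi/2]$, with entries in $B(E_n\oplus G,E_{n-2}\oplus G)$. We require that each $a_n$ is $1$-Lipschitz in $\theta$ and that both triples
\[ (a_n(\theta),b_{n-1},c_n),\qquad (a_n(\theta)^t,\tilde b_{n-1},\tilde c_n) \]
have angle $\theta$, where $\tilde b_n=\mu_n^{1/2}c_n^t$ and $\tilde c_n=\mu_n^{-1/2}b_n^t$. Here the columns and rows have zero components in $G$.
\end{defin}

\begin{lemma}\label{ladder}
For $k=1,2$ there is a ladder of size $k$ with $\mu_n=k$ for $n\ge1$, $\mu_0=1/k$ and $\mu_n=1$ for $n\le-1$. For $n\le-1$ it has $E_n=\C^k$ and $b_{n,i}=c_{n,i}=p_i$, the $i$-th coordinate projection, and $a_n(\theta)$ is diagonal with entries $1-(1-\cos\theta)p_i$.
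\end{lemma}

\begin{proof}
The data prescribed for $n\le-1$ clearly satisfy the requirements. For $k=1$ we use them for all $n$.

Let $k=2$. View the basis vectors $e_1,e_2$ as maps $\C\to\C^2$. Put $E_n=(\C^2)^{\ot n}$ for $n\ge0$, and
\[ b_{0,i}=2^{-1/2}e_i,\quad c_{0,i}=e_i,\qquad b_{n,i}=-e_i^*\ot1,\quad c_{n,i}=2^{-1/2}\,1\ot e_i^*\quad(n\ge1). \]
Then $b_n,\tilde b_n$ are isometries and $c_n,\tilde c_n$ are coisometries. It remains to define $a_n$ for $n\ge0$.

\emph{The case $n=0$.} Here $\tilde b_{-1}=b_{-1}$, $\tilde c_0=c_0$ and $b_{-1}c_0=\diag(e_1,e_2)$. Choose unitaries $v_i:G\to(E_{-2}\ominus\C e_i)\oplus G$. Let $a_0(\theta)$ be diagonal, with $i$-th entry equal to $\cos\theta\, e_i$ on $E_0$ and to $v_i$ on $G$.

\emph{The case $n\ge2$.} The matrix $b_{n-1}c_n$ has entries $-2^{-1/2}e_i^*\ot1\ot e_j^*$, and its transpose is $\tilde b_{n-1}\tilde c_n$. Let $\sigma_0,\ldots,\sigma_3$ be the identity and the Pauli matrices, and put $y_{ij}=\diag((\sigma_m)_{ij})_{m=0}^3\in B(\C^4)$. Both $y$ and $y^t$ are unitary. With $\Omega=\frac12(1,1,1,1)$, the vectors $\sqrt2\,y_{ij}^*\Omega$ form an orthonormal basis. Identify them with $e_i\ot e_j$, so that $\Omega^*y_{ij}=2^{-1/2}e_i^*\ot e_j^*$. Let the operators
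\[ -\big(1-(1-\cos\theta)\Omega\Omega^*\big)y_{ij} \]
act on the two outer tensor factors of $E_n$. They take values in $E_{n-2}\oplus(\Omega^\perp\ot E_{n-2})$. Add the identity matrix on $G$ and absorb $\Omega^\perp\ot E_{n-2}$ into the target copy of $G$. The result is $a_n(\theta)$. The two angle conditions follow from the unitarity of $y$ and of $y^t$.

\emph{The case $n=1$.} Now $b_0c_1=\Pi$ and $\tilde b_0\tilde c_1=-\Pi$, where $\Pi$ is the projection onto $\xi=e_1\ot e_1+e_2\ot e_2$. Let $V_m$ be the irreducible representation of $SU(2)$ of dimension $m+1$, and identify $\C^2\oplus G$ with $H=V_1\oplus V_3\oplus V_5\oplus\cdots$. Then $\C^2\ot H$ consists of one copy of $V_0$, spanned by $\zeta=e_1\ot e_2-e_2\ot e_1$, and two copies of $V_m$ for each even $m\ge2$. These two copies lie in $\C^2\ot V_{m-1}$ and $\C^2\ot V_{m+1}$. Let $J\in M_2(B(H))$ be an equivariant skew-adjoint partial isometry which kills $\zeta$ and exchanges the two copies of each $V_m$.

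The operator $J_{11}+J_{22}$ is equivariant and maps $V_m$ into $V_{m-2}\oplus V_{m+2}$, so it vanishes. With $R=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ this means that $J^t=-(R\ot1)J(R^{-1}\ot1)$. Let $\hat R=R\oplus1\in B(\C^2\oplus G)$ and put
\[ a_1(\theta)=(R\ot1)(\cos\theta+\sin\theta\,J)(1\ot\hat R). \]
Since $(1\ot R)\xi=-\zeta$ and $(R\ot1)\zeta=-\xi$, this operator is the direct sum of $\cos\theta$ on $\C\xi$ and a unitary on $\xi^\perp$. Moreover $R^t=-R$ gives $a_1(\theta)^t=-a_1(-\theta)$. Both angle conditions follow.
\end{proof}

\subsection*{Blocks of size at most two}

We shall bound spaces of fixed vectors by the following lemma. Let $g_1,\ldots,g_d$ generate the free group $\F_d$, and fix $\omega\in\{+,-\}^m$. For a multi-index $I$ write $g(I)=g_{i_1}^{\omega_1}\cdots g_{i_m}^{\omega_m}$, and let $g_{>l}(I)$ be the product of the factors after the $l$-th one.

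\begin{lemma}\label{count}
Let $d\ge2$. Suppose that for each pair $\{i,j\}$ of distinct indices we are given a homomorphism $\chi:\F_d\to(0,\infty)$ and non-zero numbers $c(\pm,i)$, $c(\pm,j)$. Consider the vectors $T$ which are supported on $\{I:g(I)=1\}$ and satisfy, for all pairs and all $I$,
\begin{equation}\label{rel}
\sum_{l:\ i_l\in\{i,j\}}c(\omega_l,i_l)\,\chi(g_{>l}(I))\,T(I^l)=0,
\end{equation}
where $I^l$ is obtained from $I$ by exchanging $i$ and $j$ in position $l$. They form a space of dimension at most $|NC(\omega)|$.
\end{lemma}

\begin{proof}
Read multi-indices as walks from the identity in the Cayley tree of $\F_d$. At each step at most one of the $d$ choices leads inwards, that is, towards the identity. Declare that choice the worst, and among outward choices prefer the smaller index. Order the walks lexicographically. The dimension of a space of vectors equals the number of walks which are the best in the support of one of its elements.

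Let $W$ be the best walk in the support of $T\neq0$. We claim that every outward step of $W$ is the best available one. Granting this, $W$ is determined by the positions of its inward steps. Pairing each of them with the outward step it undoes then embeds the possible $W$ into $NC(\omega)$.

Suppose that the claim first fails at step $k$, taken from a vertex $\gamma$. Say it uses $j$, while the best choice is $i$. Both edges lie on a line $\ell$ of the tree reading $\cdots g_ig_j^{-1}g_ig_j^{-1}\cdots$, and $\gamma$ is the vertex of $\ell$ nearest to the identity. Give $\ell$ the integer coordinate in which $\gamma$ is $0$ and the choice $i$ leads to $1$. Step $k$ is then the first step of $W$ into the negative half of $\ell$.

Consider the multi-indices $I$ obtained from $W$ by exchanging $i$ and $j$ in some of the positions where $W$ moves along $\ell$. An exchange reverses the direction of the step. The other portions of the walk are merely translated by elements preserving $\ell$, so they still avoid the edges of $\ell$. Those between two steps along $\ell$ are closed.

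Take such an $I$ which agrees with $W$ up to and including position $k$ and has total displacement $-2$ along $\ell$. We examine \eqref{rel} for this $I$. The element $g(I)$ is a non-trivial translation along $\ell$. If the $l$-th step is not on $\ell$, then $g(I^l)g(I)^{-1}$ is a non-trivial translation along a different line, so $g(I^l)\ne1$. The same conclusion holds if it is a positive step along $\ell$. If it is a negative step along $\ell$ and $l\le k$, then $I^l$ is better than $W$. In all these cases $T(I^l)=0$.

So only the negative steps along $\ell$ after position $k$ contribute. Encode the $r$ steps along $\ell$ after position $k$ by $\eta\in\{\pm1\}^r$, and let $S(\eta)$ be the corresponding value of $T$. Then $S$ is non-zero and supported on $\sum_l\eta_l=1$. With $q=\chi(g_ig_j^{-1})^{\omega_k/2}$ and suitable constants $c_l\ne0$, relation \eqref{rel} becomes
\[ \sum_{l:\ \eta_l=-1}c_l\,q^{\eta_{l+1}+\dots+\eta_r}\,S(\eta_1,\ldots,\eta_{l-1},1,\eta_{l+1},\ldots,\eta_r)=0 . \]
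After rescaling the basis in each tensor factor, this says that $S\in(\C^2)^{\ot r}$ is killed by the lowering operator of $U_q(\mathfrak{sl}_2)$, or of $\mathfrak{sl}_2$ if $q=1$. For $q>0$ that operator is injective on vectors of positive weight. This contradiction proves the claim.
\end{proof}

\begin{prop}\label{small}
Let $Q_B=p\,I_k$ and $Q_{B'}=p'I_{k'}$, where $k,k'\in\{1,2\}$ and $1\le p'/p\le kk'$. Then every vector fixed by all of $\Hc(Q)$ is fixed by $u$.
\end{prop}

\begin{proof}
Take the ladders of sizes $k$ and $k'$ from Lemma \ref{ladder}, marking the second by primes. Put $\lambda=p'/p$. For $t\in[0,\frac12]$ define $\theta_n\in[0,\pi/2]$ by
\begin{equation}\label{angles}
\sin\theta_1=t,\qquad \sin\theta_{n+1}=\Big(\frac{\lambda}{\mu_n\mu_n'}\Big)^{1/2}\sin\theta_n,\quad n\in\Z.
\end{equation}
The factor is at most $1$ for $n\ge1$ and at least $1$ for $n\le0$. Hence $\sin\theta_n\le t$ for every $n$. This is where the hypothesis on $p'/p$ is used.

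Let $X_n=E_n\ot E'_{n-1}$ and $Y_n=E_{n-1}\ot E'_n$. Define $x_t$ as the direct sum over $n$ of the operators
\[ \begin{pmatrix} a_n(\theta_n)\ot1&-\sin\theta_n\;b_{n-1}\ot b_{n-1}'^{\,*}\\[2pt] \sin\theta_n\;c_n\ot c_n'^{\,*}&1\ot a'_n(\theta_n)^*\end{pmatrix}. \]
Apart from the auxiliary spaces $G\ot E'_{n-1}$ and $E_{n-1}\ot G$, the $n$-th one maps $(\C^B\ot X_n)\oplus(\C^{B'}\ot X_{n-1})$ to $(\C^B\ot Y_{n-1})\oplus(\C^{B'}\ot Y_n)$. On each auxiliary space only one diagonal block has been defined, and we let the other be the identity matrix. By \eqref{rot}, $x_t$ is unitary.

By \eqref{angles} the off-diagonal blocks of $x_t^\tau$ are given on $X_n$ by
\[ \lambda^{1/2}\sin\theta_n\;c_n^t\ot (c_n'^{\,t})^*=\sin\theta_{n+1}\;\tilde b_n\ot\tilde b_n'^{\,*},\qquad
-\lambda^{-1/2}\sin\theta_{n+1}\;b_n^t\ot (b_n'^{\,t})^*=-\sin\theta_n\;\tilde c_n\ot\tilde c_n'^{\,*}. \]
Thus $x_t^\tau$ has the same form as $x_t$, with the data $(a^t,\tilde b,\tilde c)$ and the opposite signs. It is therefore unitary too.

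For $n\le-1$ we have $X_n=Y_n=\C^k\ot\C^{k'}$. Identify the total target space of the entries with their total source space by a fixed unitary which is the identity on these summands. Then $t\mapsto x_t$ is a norm-continuous path of representations and $x_0$ is block-diagonal. So $x_t\in\Hc(Q)$.

Let $T$ be a vector of type $\omega$ fixed by $\Hc(Q)$. It is fixed by $\diag(g_1,\ldots,g_d)$ acting on $\ell^2(\F_d)$, so it is supported on $\{I: g(I)=1\}$. If $i,j$ lie in the same block, differentiating scalar rotations in these two coordinates gives \eqref{rel} with $\chi=1$.

Let now $i\in B$ and $j\in B'$, and let $\delta_n\in X_n$, $n\le-1$, be the tensor product of the corresponding basis vectors. For $n\le-2$ the entries of $x=x_t$ satisfy
\[ x_{ll}\delta_n=\big(1+O(t^2)\big)\delta_{n+h(g_l)},\qquad x_{ij}\delta_n=-\sin\theta_{n+1}\,\delta_n,\qquad x_{ji}\delta_n=\sin\theta_n\,\delta_n, \]
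and all other entries kill $\delta_n$. Here $h:\F_d\to\Z$ is the homomorphism with $h(g_l)=-1$ for $l\in B$ and $h(g_l)=1$ for $l\in B'$. The adjoints act by the corresponding adjoint shifts. In this range $\sin\theta_n$ is a constant multiple of $t\lambda^{n/2}$. Apply $\sum_Jx^\omega_{IJ}T(J)=T(I)1$ to $\delta_n$ with $n<-m-2$, add up the coordinates, and differentiate at $t=0$. The outcome is \eqref{rel} with $\chi=\lambda^{h/2}$.

By Lemma \ref{count} the vectors of type $\omega$ fixed by $\Hc(Q)$ form a space of dimension at most $|NC(\omega)|$. It contains the space of vectors fixed by $u$, which has exactly this dimension.
\end{proof}

\subsection*{Blocks of arbitrary size}

To reduce general blocks to the small ones we replace diagonal matrices by graphs. A \emph{graph of type $(\alpha,\beta)$} is a countable, locally finite bipartite graph in which each edge $e$ runs from a source $s(e)$ to a target $t(e)$ and has a weight $w(e)>0$, such that
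\[ \sum_{t(e)=v}w(e)=\alpha\ \text{ for every target } v,\qquad \sum_{s(e)=v}w(e)^{-1}=\beta\ \text{ for every source } v. \]
The matrix $Q$ is such a graph, with one source, one target and type $(\Tr Q,\Tr Q^{-1})$.

\begin{defin}
Let $\Gamma,\Lambda$ be graphs of the same type. A \emph{connection} from $\Gamma$ to $\Lambda$ consists of Hilbert spaces $H_{v,v'}$, for vertices $v\in\Gamma$ and $v'\in\Lambda$ which are both sources or both targets, and operators $x_{ef}:H_{s(e),s(f)}\to H_{t(e),t(f)}$ such that:
\begin{itemize}
\item[(i)] for each source $v$ and target $v'$, the matrix $(x_{ef})$, with rows indexed by $s(e)=v$ and columns by $t(f)=v'$, is unitary;
\item[(ii)] for each target $v$ and source $v'$, the matrix $\big((w(e)/w(f))^{1/2}x_{ef}^*\big)$, with rows indexed by $t(e)=v$ and columns by $s(f)=v'$, is unitary.
\end{itemize}
\end{defin}

If $x$ is a connection from $\Gamma$ to $\Lambda$, then $(x^\tau)_{fe}=(w(e)/w(f))^{1/2}x_{ef}$ is a connection from $\Lambda$ to $\Gamma$. Connections compose by $(x\circ y)_{eg}=\sum_fx_{ef}\ot y_{fg}$, on the spaces $\bigoplus_{v'}H_{v,v'}\ot H_{v',v''}$. Indeed, each matrix in (i) or (ii) for $x\circ y$ is a product of two direct sums of amplifications of the corresponding matrices for $x$ and for $y$.

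Call $w(e)/\alpha$ and $1/(\beta w(e))$ the \emph{shares} of $e$ at its target and at its source. Their product is $1/(\alpha\beta)$, and the shares at each vertex must add up to $1$. If $\alpha\beta\ge4$, the map $r\mapsto1-1/(\alpha\beta r)$ preserves $[\frac12,1]$. Hence a vertex at which a share of at least $\frac12$ is missing can be completed by attaching a suitably weighted half-line.

\begin{lemma}\label{conn}
Any two graphs of the same type $(\alpha,\beta)$, with $\alpha\beta\ge4$, admit a connection all of whose Hilbert spaces are infinite-dimensional.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the half-line of this type with vertices $0,1,2,\ldots$, the even ones being sources, and let $f_n$ join $n-1$ and $n$. It suffices to find, for any $\Gamma$, a connection from $\Gamma$ to $\Lambda$ with all $H_{v,0}$ and $H_{v,1}$ infinite-dimensional. Two such connections $x,y$ then give the required one, $x\circ y^\tau$.

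The matrix in (i) or (ii) at a pair $(v,n)$ has the form
\[ U_{v,n}:H_{v,n-1}\oplus H_{v,n+1}\longrightarrow\bigoplus_{e}H_{v_e,n}, \]
where $e$ runs over the edges at $v$ and $v_e$ is the other end of $e$. Start with $H_{v,-1}=0$ and $H_{v,0}=\ell^2$. Suppose that the first column of each $U_{v,n}$ has been defined and is an isometry. Let $H_{v,n+1}$ be the orthogonal complement of its range, and let the second column be the inclusion. This defines all operators $x_{e,f_{n+1}}$, and hence the first columns of the matrices $U_{v,n+1}$. We must check that these are isometries.

Let $n$ be even and let $v$ be a source. For an edge $e$ at $v$, the unitarity of $U_{t(e),n}$ gives $\sum_f (w(e)/w(f))x_{ef}^*x_{ef}=1$, with $f$ running over the edges at $n$. Dividing by $w(e)$ and summing,
\[ \sum_fw(f)^{-1}\sum_{s(e)=v}x_{ef}^*x_{ef}=\beta=\sum_fw(f)^{-1}. \]
For $f=f_n$ (absent if $n=0$) the inner sum equals $1$, by the unitarity of $U_{v,n-1}$. So it equals $1$ for $f=f_{n+1}$, as required. If $n$ is odd and $v$ is a target, the same argument applies to
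\[ \sum_fw(f)\sum_{t(e)=v}\frac{w(e)}{w(f)}\,x_{ef}x_{ef}^*=\alpha=\sum_fw(f). \qedhere \]
\end{proof}

\begin{prop}\label{general}
Suppose that $I_B\cap I_{B'}\ne\emptyset$, and that if $B$ or $B'$ has exactly two elements, then $Q$ is scalar on it. Then every vector fixed by all of $\Hc(Q)$ is fixed by $u$.
\end{prop}

\begin{proof}
Fix $\nu\in I_B\cap I_{B'}$. Let $(\alpha,\beta)$ be the type of $Q_B$ and put $k=\min(|B|,2)$. We first find a graph $\Gamma_B$ of this type with $k$ distinguished parallel edges of a common weight $p$ satisfying $p/k\le\nu\le kp$. If $|B|\le2$, take $Q_B$ itself. Otherwise $\alpha\beta\ge|B|^2\ge9$, and we choose
\[ p=\alpha/2\ \text{ if }\nu\ge\alpha/4,\qquad p=2/\beta\ \text{ if }\nu<\alpha/4\text{ and }\nu\le4/\beta,\qquad p=\nu\ \text{ otherwise}. \]
Two parallel edges of weight $p$ have total shares $2p/\alpha$ and $2/(p\beta)$ at their ends. In each case these numbers are equal to $1$ or at most $\frac12$, so attaching half-lines gives $\Gamma_B$. Construct $\Gamma_{B'}$, $k'$ and $p'$ in the same way. Then $1/(kk')\le p'/p\le kk'$, so Proposition \ref{small} applies to $P=p\,I_k\oplus p'I_{k'}$, after exchanging the blocks if necessary.

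Add infinitely many disjoint copies to each of the two graphs. Label the sources, and also the targets, of each graph by $0,1,2,\ldots$, so that the distinguished edges run from $0$ to $0$. Let $\Gamma$ be the union of the two edge sets on these common vertices. It has the type of $Q$, and we regard it as a directed graph with $k+k'$ distinguished loops at $0$.

Lemma \ref{conn} provides a connection from $Q_B$ to $\Gamma_B$ with all spaces equal to $\ell^2$; if $|B|=1$ we simply use identity operators. The same holds for $B'$. Let $L$ be the resulting block-diagonal connection from $Q$ to $\Gamma$, and put $L'=L^\tau$.

A representation $y$ of $A_u(P)$ on $K$ gives a connection $\hat y$ from $\Gamma$ to itself. Its spaces are $K$ at the pairs $(v,v)$ and zero elsewhere. We set $\hat y_{ef}=y_{ef}$ if both edges are distinguished, and $\hat y_{ef}=\delta_{ef}$ otherwise. Then
\[ X(y)=L\circ\hat y\circ L' \]
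is a representation of $\AuQ$ on $\bigoplus_v\ell^2\ot K\ot\ell^2$. It depends norm-continuously on $y$ and is block-diagonal when $y$ is. Hence $X$ maps $\Hc(P)$ into $\Hc(Q)$.

Let $T$ be a vector of type $\omega$ fixed by $\Hc(Q)$, and write it as a linear combination of vectors of coloured pairings. Let $T^P$ and $T^\Gamma$ be the same combination evaluated, by \eqref{Tpi} with the appropriate weights, on multi-indices for $P$ and on paths in $\Gamma$. Paths traverse their edges forwards or backwards according to $\omega$, and are read from right to left. Define the products $L^\omega_{I\gamma}$, $\hat y^\omega_{\gamma\gamma'}$ and $L'^{\,\omega}_{\gamma J}$ as for representations. Removing adjacent pairs one at a time by means of (i) and (ii), we obtain
\[ \sum_JL'^{\,\omega}_{\gamma J}T(J)=T^\Gamma(\gamma)1,\qquad \sum_\gamma L^\omega_{I\gamma}T^\Gamma(\gamma)=T(I)1, \]
where the second sum is over closed paths at $0$. For two such paths, (i) and (ii) also give $\sum_I(L^\omega_{I\gamma})^*L^\omega_{I\gamma'}=\delta_{\gamma\gamma'}1$.

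Let $y\in\Hc(P)$. On the summand $v=0$, the fact that $X(y)$ fixes $T$ now reads
\[ \sum_\gamma L^\omega_{I\gamma}\ot\Big(\sum_{\gamma'}\hat y^\omega_{\gamma\gamma'}T^\Gamma(\gamma')-T^\Gamma(\gamma)1\Big)=0\qquad\text{for all } I. \]
By the orthogonality above each bracket vanishes. Taking for $\gamma$ the paths made of distinguished loops, we see that $y$ fixes $T^P$. By Proposition \ref{small}, $T^P$ is a combination of vectors of uncoloured pairings.

Finally, the vectors of coloured pairings satisfy the same linear relations for $P$ as for $Q$. Indeed, different colourings of the positions give disjoint supports. For a fixed colouring, each vector is a tensor product of two vectors of the form \eqref{Tpi}, one for each block. For a block with at least two elements these factors are linearly independent, both for $P$ and for $Q$. For a singleton they are scalars, the same in both cases. Hence $T$ is also a combination of vectors of uncoloured pairings.
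\end{proof}

\subsection*{The regular representation and the main result}

Generation controls only the Haar state. To reach the full algebra we use the following consequence of \cite{DFY}.

\begin{lemma}\label{rho}
Suppose that $Q$ is not scalar. For every $r<1$ close enough to $1$ there is a representation $\rho$ with a unit vector $\xi$ such that $\langle\xi,\rho_{ij}\xi\rangle=r\delta_{ij}$, and such that some power $\rho^{\circ m}$ is weakly contained in the regular representation.
\end{lemma}

\begin{proof}
Write $D=(\Tr Q\,\Tr Q^{-1})^{1/2}=q+q^{-1}$ with $0<q<1$, and assume that $rD\ge2$. Let $S_n$ be the monic Chebyshev polynomials of the second kind for $[-2,2]$. By \cite{DFY}, multiplying the coefficients of the $(n+1)$-dimensional irreducible corepresentation $v_n$ by $S_n(rD)/S_n(D)$ defines a unital completely positive map on $C(SU_q(2))$. These numbers lie in $[0,r^n]$, because $S_n(s)/s^n$ increases for $s\ge2$.

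Take the reduced free product of this map with the identity on $C(\mathbb T)=C^*(z)$. Restrict it to the free unitary quantum group generated by $zv_1$ (\cite{Ban}), and transfer it to the monoidally equivalent $U_Q^+$ (\cite{BDV}), as in \cite{DFY}. The irreducible corepresentations $u^{(\gamma)}$ are labelled by words $\gamma$ in $\{+,-\}$. One of length $n$ corresponds to a reduced word in powers of $z$ and corepresentations $v_{n_i}$ with $\sum n_i=n$. As completely positive multipliers come from states (\cite{Daw}), we obtain a state $\phi$ on $\AuQ$ such that $\phi(u)=r1$ and each $\phi(u^{(\gamma)})$ is a scalar in $[0,r^{|\gamma|}]$. Let $(\rho,\xi)$ be its GNS representation.

Tensoring with a fixed corepresentation changes lengths by a bounded amount. So for each polynomial $a$ in the generators, the functional $\psi=\phi(a^*\cdot a)$ satisfies $\|\psi(u^{(\gamma)})\|\le C_ar^{|\gamma|}$. A convolution $\psi$ of $m$ such functionals satisfies $\|\psi(u^{(\gamma)})\|\le Cr^{m|\gamma|}$. Choose $m$ with $2D^2r^{2m}<1$. Then
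\[ \sum_\gamma\dim_q(\gamma)^2\,\|\psi(u^{(\gamma)})\|^2<\infty, \]
so by the orthogonality relations $\psi$ is bounded in the $L^2$-norm of the Haar state, and thus in the reduced norm. These functionals come from a total set of vectors for $\rho^{\circ m}$.
\end{proof}

The dilation argument in the next proof is modelled on one of Haagerup and R\o rdam (\cite{HR}).

\begin{prop}\label{regular}
If the regular representation of $\AuQ$ is approximable, then $\AuQ$ is quasidiagonal.
\end{prop}

\begin{proof}
By Lemma \ref{scalar} we may assume that $Q$ is not scalar. Let $\rho$, $\xi$, $r$ and $m$ be as in Lemma \ref{rho}, and let $\rho'$ be the compression of $\rho$ to $\xi^\perp$. Since $\rho$ is unitary with corner $r1$,
\[ \|\rho-(1\oplus\rho')\|\le\delta:=1-r+\sqrt{1-r^2}. \]
Let $x$ be a faithful representation of infinite multiplicity, and put $y_k=x\circ\rho^{\circ k}$. Then $y_{k+1}$ is within $\delta$ of $y_k\oplus(y_k\circ\rho')$. As $y_k\oplus y_k$ is unitarily equivalent to $y_k$, it follows that $y_k\oplus y_{k+1}$ is within $2\delta$ of a unitary conjugate of $y_{k+1}$.

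Up to unitary equivalence, the representations
\[ y_m,\quad y_{m-1}\oplus y_m,\quad\ldots,\quad y_0\oplus\dots\oplus y_m \]
therefore form a chain with steps of norm at most $2\delta$. The last one is faithful. By Fell's absorption principle the first one is weakly contained in the regular representation, so it is approximable. Since $\delta\to0$ as $r\to1$, Lemma A.1 applies.
\end{proof}

We can now prove the theorem announced in the introduction.

\begin{thm}\label{main}
Let $B_1,\ldots,B_s$ be the clusters of $Q$. Then $A_u(Q_{B_1})*\cdots*A_u(Q_{B_s})$ is quasidiagonal, and every $^*$-homomorphism from $\AuQ$ to an MF algebra factors through it. The algebra $\AuQ$ is quasidiagonal, or equivalently MF, if and only if $s=1$.
\end{thm}

\begin{proof}
We show by induction that $A_u(Q_B)$ is quasidiagonal for each block $B$ arising in the merging process. For a singleton the algebra is $C(\mathbb T)$. For the inductive step we may assume that $\{1,\ldots,d\}=B\sqcup B'$, where the blocks $B,B'$ arise in the process, have intersecting intervals, and have quasidiagonal algebras. Their free product is quasidiagonal, so all block-diagonal representations are approximable. By Lemma \ref{path}, so is every member of $\Hc(Q)$. Note that this class is closed under the product $\circ$.

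By Proposition \ref{general}, some countable family in $\Hc(Q)$ has the same fixed vectors as $u$, for every $\omega$. Let $\phi$ be a convex combination, with strictly positive coefficients, of the vector states given by orthonormal bases for these representations. By the equality case of the Cauchy--Schwarz inequality, the contraction $\phi(u^\omega)$ fixes exactly the vectors fixed by the family. The mean ergodic theorem now shows that the Ces\`aro means of the convolution powers of $\phi$ converge to the Haar state. All these powers factor through the largest quasidiagonal quotient. So does the Haar state, and with it the regular representation. Proposition \ref{regular} completes the induction.

The free product over the clusters is therefore quasidiagonal, and the factorisation statement is Corollary \ref{MF}. If $s>1$, this quotient is proper: for $i\ne j$, the copy of $SU_q(2)$ acting on the coordinates $i,j$, with $q^{\pm2}=Q_i/Q_j$, shows that $u_{ij}\neq0$.
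\end{proof}

\begin{cor}
Let $d\ge2$.
\begin{itemize}
\item[(i)] The largest MF quotient of $\AuQ$ equals its Kac quotient if and only if $p'/p>kk'$ for any two eigenvalues $p<p'$ of $Q$ with multiplicities $k,k'$.
\item[(ii)] If $\|Q\|\,\|Q^{-1}\|\le2$, then $\AuQ$ is quasidiagonal if and only if $Q$ has a repeated eigenvalue.
\item[(iii)] Every compact matrix quantum group is a quantum subgroup of a universal unitary quantum group with a quasidiagonal full C$^*$-algebra.
\end{itemize}
\end{cor}
\begin{proof}
Indices with equal eigenvalues always merge, and an eigenvalue $p$ of multiplicity $k$ has the interval $[p/k,kp]$. The Kac quotient is the free product over the eigenspaces (see \cite{DFS}). This gives (i) and (ii). For (iii), embed the quantum group in some $U_Q^+$ and replace $Q$ by $Q\oplus I_k$ with $k$ large.
\end{proof}

\begin{remark}
Suppose that $Q$ is not scalar and has one cluster. Then there are finite matrices which satisfy the relations of $\AuQ$ asymptotically in the operator norm, and for which the norms of all $^*$-polynomials converge to the universal ones. Yet in any such sequence the entries $u_{ij}$ with $Q_i\ne Q_j$ tend to zero in the normalised Hilbert--Schmidt norm, because traces factor through the Kac quotient. So for quantum groups faithful approximation in the operator norm does not imply faithful tracial approximation.
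\end{remark}

\begin{remark}
If $Q$ has simple spectrum, the largest MF quotient is $C^*(\F_d)$. Proposition \ref{rigid} then gives more: matrices satisfying the relations up to a small error $\e$ are within $O(\e)$ of an exact representation, uniformly in the dimension. Our construction does not treat the universal orthogonal quantum groups, for which the ladders would have to respect the real structure.
\end{remark}

\section*{Appendix}

The following lemma is the approximation step in Voiculescu's proof of homotopy invariance (\cite{Voi}). We include the argument because our chains do not come from a single continuous path.

\begin{lemA}
Suppose that for every $\delta>0$ there are representations $x^0,\ldots,x^m$ of $\AuQ$ on one Hilbert space $H$ such that $x^0$ is approximable, $x^m$ is faithful, and $\|x^k-x^{k+1}\|\le\delta$ for all $k<m$. Then $\AuQ$ is quasidiagonal.
\end{lemA}

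\begin{proof}
Add to every $x^k$ the same faithful representation, of infinite multiplicity, of the largest quasidiagonal quotient. The entries of $x^0$ then almost commute with arbitrarily large finite rank projections.

Fix a finite-dimensional subspace $F\subset H$. Using a quasicentral approximate unit, choose finite rank positive contractions $h_m,\ldots,h_1$ with $h_m=1$ on $F$ and $h_kh_{k+1}=h_{k+1}$, almost commuting with the entries of all $x^l$. Then choose a finite rank projection $h_0$ with $h_0h_1=h_1$, almost commuting with the entries of $x^0$. Put $h_{m+1}=0$ and $f_k=(h_k-h_{k+1})^{1/2}$.

As $\sum_kf_k^2=h_0$, the matrix $p=(f_kf_l)_{k,l=0}^m$ is a finite rank projection on $H^{m+1}$. It is tridiagonal, and its range contains the copy of $F$ in the last summand. The commutator of $\bigoplus_kx^k_{ij}$ with $p$ has entries $x^k_{ij}f_kf_l-f_kf_lx^l_{ij}$. Since $f_0^2=h_0-h_1$ and $f_0f_1=(1-h_1)^{1/2}f_1$, all of them can be made arbitrarily close to $(x^k_{ij}-x^l_{ij})f_kf_l$. So the commutator can be given norm at most $3\delta$.

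Compression of $\bigoplus_kx^k$ by $p$ is a unital completely positive map into a matrix algebra. On a given finite set it is almost multiplicative if $\delta$ is small, and almost isometric if $F$ is then chosen large enough.
\end{proof}

\end{document}
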